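# A short proof that the Baernstein and Schreier spaces have $2^{\mathfrak c}$ small, large and maximal operator ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Laustsen and Smith on closed ideals of operators on the Baernstein spaces $B_p$ and the Schreier spaces $S_p$. One averaging inequality replaces the theory of the Gasparis–Leung index, and one construction produces the small, the large and the maximal ideals. The proof also raises the known number of maximal ideals from $\mathfrak c$ to the optimal value $2^{\mathfrak c}$.

## 1. Introduction

Scalars are real or complex. We write $\|\cdot\|_q$ for the $\ell_q$-norm and $P_A$ for the coordinate projection onto $A\subseteq\mathbb N=\{1,2,\dots\}$. A finite set $F\subset\mathbb N$ is a *Schreier set* if it is empty or $|F|\le\min F$. We treat two cases together:

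$$
(E,D,r)=(S_p,c_0,p)\quad(1\le p<\infty),\qquad\qquad (E,D,r)=(B_p,\ell_p,1)\quad(1<p<\infty).
$$

The space $E$ is the completion of $c_{00}$ under the norm

$$
\|x\|=\sup_{\mathcal F\text{ admissible}}\nu_{\mathcal F}(x),\qquad \nu_{\mathcal F}(x)=\Big(\sum_{F\in\mathcal F}\|P_Fx\|_r^p\Big)^{1/p}.
$$

For $S_p$, an *admissible* family consists of a single non-empty Schreier set. For $B_p$, it consists of finitely many non-empty Schreier sets $F_1,\dots,F_l$ with $\max F_j<\min F_{j+1}$.

The unit vectors $(e_k)$ form a normalized $1$-unconditional basis of $E$, and $E\subseteq c_0$. The unit vectors of $D$ are denoted by $(d_k)$.

Let $\mathscr B(E)$, $\mathscr K(E)$ and $\mathscr S(E)$ denote the bounded, compact and strictly singular operators on $E$, and let

$$
\mathscr G_D(E)=\{UV:U\in\mathscr B(D,E),\ V\in\mathscr B(E,D)\}.
$$

An operator $T\in\mathscr B(E)$ is *inessential* if $I+AT$ is Fredholm for every $A\in\mathscr B(E)$. All ideals are two-sided ideals of $\mathscr B(E)$.

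**Theorem.** *Let $E$ and $D$ be as above.*

(i) *There is a family of $2^{\mathfrak c}$ closed ideals strictly between $\mathscr K(E)$ and $\mathscr S(E)$, any two of which have sum $\mathscr S(E)$.*

(ii) *The strictly singular and the inessential operators on $E$ coincide. For $E=S_p$, they also coincide with the weakly compact operators.*

(iii) *There is a family of $2^{\mathfrak c}$ proper closed ideals strictly containing $\overline{\mathscr G_D(E)}$, any two of which have sum $\mathscr B(E)$.*

(iv) *$\mathscr B(E)$ has exactly $2^{\mathfrak c}$ maximal ideals.*

### Previous results

Laustsen and Smith [8, Theorem 1.1] proved this theorem without the assertions about sums, and with "at least $\mathfrak c$" in (iv).

For the Schreier spaces of finite order, which include $S_1$, Beanland, Kania and Laustsen [1] had found $\mathfrak c$ maximal ideals. Manoussakis and Pelczar-Barwacz [11] had found $2^{\mathfrak c}$ closed ideals of strictly singular operators on these spaces. Both results rest on the work of Gasparis and Leung [5]. Causey and Pelczar-Barwacz [2] extended the second result to all countable orders.

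To our knowledge, [8] contains the only previous proof covering all the spaces $B_p$ and $S_p$. It has four components.

- The Gasparis–Leung index is shown to characterize domination between subsequences of the basis. This uses a combinatorial result from [5].
- The analysis of spatial ideals in [1] is transferred to $E$. This gives the maximal ideals.
- A construction from [11] and an inequality of Jameson are used to verify the Johnson–Schechtman criterion [7], in the form given in [4]. This gives the two families of $2^{\mathfrak c}$ ideals.
- A saturation theorem is combined with theorems of Pfaffenberger, Pełczyński and Sobczyk. This gives (ii).

### What is new

The main contribution is the proof, which invokes none of the results just listed. Its central step, Lemma 1, follows from one average over signs. It says that for suitable intervals $J_n$ and any operator $T$, the vector $Te_k$ is uniformly small outside $J_n$ for most $k\in J_n$, when $k$ has weight proportional to $1/k$.

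Strictly singular operators send bounded, uniformly small vectors to vectors of small norm (Proposition 3). These two facts show that one fixed operator lies outside each of our small ideals. Parts (i), (iii) and (iv) all follow from that.

The sharp count in (iv) and the assertions about sums also appear to be new.

### Credit for the ingredients

The sign average is the classical device for extracting block diagonals of operators (Tong [12]; see [10, Proposition 1.c.8]). Projections onto unions of rapidly growing intervals are used in [8, 11]; compare also Johnson's argument for Tsirelson's space, presented in [3, Section 5]. Maximal ideals are distinguished through comaximal ideals in [1].

Lemma 2 is a qualitative form of [8, Lemmas 2.8 and 2.10], and the operator of Corollary 4 occurs in [8]. We prove both in full. Conditions related to Proposition 3(d) appear in [11, Section 2] and [9, Section 3].

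### Results used without proof

Besides basic functional analysis, including the theorems of Mazur and Eberlein–Šmulian, we use three textbook facts.

- **(T1)** The strictly singular operators on a Banach space form a closed ideal, and $I+T$ is Fredholm whenever $T$ is strictly singular (Kato; see [10, Section 2.c]).
- **(T2)** Every closed infinite-dimensional subspace of $c_0$ contains a copy of $c_0$, and so is not reflexive [10, Proposition 2.a.2].
- **(T3)** There are $2^{\mathfrak c}$ free ultrafilters on $\mathbb N$ (Pospíšil; see [6, Theorem 7.6]).

## 2. Three elementary estimates

Let $x\in E$. By the definition of the norm,

$$
\|P_Fx\|_r\le\|x\|\qquad\text{for every Schreier set }F.\tag{1}
$$

If $K_1,K_2,\dots$ are successive finite intervals, then

$$
(\|P_{K_n}x\|)_n\in D\qquad\text{and}\qquad\big\|(\|P_{K_n}x\|)_n\big\|_D\le\|x\|.\tag{2}
$$

For $S_p$ this holds because $\|P_{K_n}\|=1$ and $P_{K_n}x\to0$. For $B_p$ it follows by concatenating admissible families contained in $K_1,K_2,\dots$.

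Finally, for each $q>r$ there is a constant $C_q$ such that

$$
\|x\|_\infty\le\|x\|_q\le C_q\|x\|.\tag{3}
$$

Indeed, the largest $\lceil m/2\rceil$ elements of any $m$-element subset of $\mathbb N$ form a Schreier set. By (1), the $m$-th largest of the numbers $|x(k)|$ is therefore at most $(2/m)^{1/r}\|x\|$. These bounds are $q$-summable.

## 3. The averaging lemma

For a non-empty finite interval $J$, put

$$
H=\sum_{k\in J}\frac1k,\qquad w_J=\sum_{k\in J}(kH)^{-1/r}e_k,
$$

so that $\|w_J\|_r=1$. For every Schreier set $F$, the number $s_F=\sum_{k\in F\cap J}1/k$ is at most $1$. In $S_p$ this gives $\|w_J\|\le H^{-1/p}$. In $B_p$ it gives $\|w_J\|\le H^{1/p-1}$, because $\sum_{F\in\mathcal F}s_F^p\le\sum_{F\in\mathcal F}s_F\le H$ for every admissible $\mathcal F$. Both bounds tend to $0$ as $H\to\infty$.

Since the harmonic series diverges, we can recursively choose integers $1=a_1<a_2<\cdots$ such that the intervals $J_n=[a_n,a_{n+1})\cap\mathbb N$ and the vectors $w_n=w_{J_n}$ satisfy

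$$
\sum_{k\in J_n}w_n(k)^r=1,\qquad a_n\|w_n\|^r\le\frac1n.\tag{4}
$$

These intervals partition $\mathbb N$ and remain fixed from now on.

**Lemma 1.** *For every $T\in\mathscr B(E)$ and every $n$,*

$$
\sum_{k\in J_n}w_n(k)^r\,\|(I-P_{J_n})Te_k\|_\infty^r\le\frac{\|T\|^r}{n}.\tag{5}
$$

*Consequently, for any $T_1,\dots,T_m\in\mathscr B(E)$ there are $k_n\in J_n$ such that*

$$
\lim_{n\to\infty}\|(I-P_{J_n})T_je_{k_n}\|_\infty=0\qquad(1\le j\le m).
$$

*Proof.* For $k\in J_n$, let $b_k=\|(I-P_{J_n})Te_k\|_\infty$. Since $Te_k\in c_0$, there are an index $i(k)\notin J_n$ and a scalar $\theta_k$ of modulus one with $\theta_k\,(Te_k)(i(k))=b_k$. The indices $i(k)$ need not be distinct. Put

$$
F=\{i(k):k\in J_n\},\qquad y=\sum_{k\in J_n}w_n(k)\,b_k\,e_{i(k)}.
$$

For $\varepsilon\in\{-1,1\}^F$, the operator $\Delta_\varepsilon x=\sum_{i\in F}\varepsilon_ix(i)e_i$ is a contraction on $E$. The average of $\varepsilon_i\varepsilon_{i(k)}$ over all $\varepsilon$ is $1$ if $i=i(k)$ and $0$ otherwise. Hence

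$$
y=\operatorname*{Average}_{\varepsilon}\ \Delta_\varepsilon T\Big(\sum_{k\in J_n}\varepsilon_{i(k)}\theta_kw_n(k)e_k\Big),
$$

and so $\|y\|\le\|T\|\,\|w_n\|$.

At most $a_n-1$ points of $F$ lie to the left of $J_n$. The remaining points are at least $a_{n+1}$, and there are at most $|J_n|<a_{n+1}$ of them, so they form a Schreier set. Singletons are Schreier sets, so $F$ is a union of at most $a_n$ Schreier sets. By (1) and (4),

$$
\sum_{k\in J_n}(w_n(k)b_k)^r\le\|y\|_r^r\le a_n\|y\|^r\le\frac{\|T\|^r}{n}.
$$

The first inequality allows for repeated indices, since $s^r+t^r\le(s+t)^r$ for $s,t\ge0$. This proves (5).

Now add the inequalities (5) for $T_1,\dots,T_m$. The weights $w_n(k)^r$ sum to $1$, so some $k_n\in J_n$ satisfies

$$
\sum_{j=1}^m\|(I-P_{J_n})T_je_{k_n}\|_\infty^r\le\frac1n\sum_{j=1}^m\|T_j\|^r.\qquad\square
$$

## 4. Strictly singular operators

Call a sequence $(x_n)$ in $E$ *flat* if it is bounded in $E$ and $\|x_n\|_\infty\to0$.

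**Lemma 2.**

(a) *Every flat sequence has a subsequence $(x_n)$ for which some $U\in\mathscr B(D,E)$ satisfies $Ud_n=x_n$ for all $n$.*

(b) *Every coordinatewise null sequence in $E$ whose terms have norm at least $1$ has a subsequence $(x_n)$ for which some $V\in\mathscr B(E,D)$ satisfies $Vx_n=d_n$ for all $n$.*

*Proof.* In (a) we may assume that the sequence lies in the unit ball. In both cases it is coordinatewise null. We can therefore choose terms $x_n$ and integers $0=m_0<m_1<\cdots$ alternately, so that

$$
\|x_n-u_n\|\le2^{-n-2},\qquad\text{where } u_n=P_{K_n}x_n\text{ and }K_n=(m_{n-1},m_n]\cap\mathbb N.
$$

In case (a), we also require $m_{n-1}\|x_n\|_\infty\le2^{-n}$ when choosing $x_n$.

(a) Let $t\in c_{00}$ and $u=\sum_nt_nu_n$, and let $\mathcal F$ be admissible. Let $G_n$ consist of the points of $K_n$ that belong to some $F\in\mathcal F$ with $\min F\le m_{n-1}$. At most one such $F$ meets $K_n$, and it has at most $m_{n-1}$ elements. Thus $\|P_{G_n}u_n\|\le2^{-n}$. With $G=\bigcup_nG_n$, we obtain

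$$
\nu_{\mathcal F}(P_Gu)\le\sum_n2^{-n}|t_n|\le\|t\|_D.
$$

Let $\mathcal F_n=\{F\in\mathcal F:\min F\in K_n\}$. For $F\in\mathcal F_n$ we have $F\setminus G=F\cap K_n$. Therefore

$$
\nu_{\mathcal F}(u-P_Gu)^p=\sum_{n:\,\mathcal F_n\ne\emptyset}|t_n|^p\,\nu_{\mathcal F_n}(u_n)^p\le\|t\|_D^p,
$$

where for $E=S_p$ we use that the sum has only one term. It follows that $\|u\|\le2\|t\|_D$, and hence $\|\sum_nt_nx_n\|\le3\|t\|_D$. So $d_n\mapsto x_n$ extends to a bounded operator $U$.

(b) Choose $f_n\in E^*$ with $\|f_n\|\le1$ and $f_n(x_n)=1$. By (2), the formula $Wx=(f_n(P_{K_n}x))_n$ defines a contraction $W\colon E\to D$. Since $Wu_n=f_n(u_n)d_n$,

$$
\|Wx_n-d_n\|_D\le\|W(x_n-u_n)\|_D+|f_n(u_n-x_n)|\le2^{-n-1}.
$$

Thus $\Phi t=\sum_nt_n(Wx_n-d_n)$ defines an operator on $D$ of norm at most $1/2$, and $(I_D+\Phi)d_n=Wx_n$. Take $V=(I_D+\Phi)^{-1}W$. $\square$

The next proposition contains part (ii) of the Theorem.

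**Proposition 3.** *For $T\in\mathscr B(E)$, the following are equivalent.*

(a) *$T$ is strictly singular.*

(b) *$T$ is inessential.*

(c) *There are no $U\in\mathscr B(D,E)$ and $V\in\mathscr B(E,D)$ with $VTU=I_D$.*

(d) *$\|Tx_n\|\to0$ for every flat sequence $(x_n)$.*

*For $E=S_p$, these conditions hold if and only if $T$ is weakly compact.*

*Proof.* (a)⇒(b) follows from (T1).

(b)⇒(c). If $VTU=I_D$, then $I-UVT$ vanishes on the infinite-dimensional space $U(D)$, so it is not Fredholm.

(c)⇒(d). Suppose that (d) fails. After passing to a subsequence and scaling, we have a flat sequence $(x_n)$ with $\|Tx_n\|\ge1$. By Lemma 2(a), we may assume that $x_n=Ud_n$ for some $U\in\mathscr B(D,E)$. Since $(d_n)$ is weakly null, $(Tx_n)$ is coordinatewise null. Lemma 2(b) gives $n_1<n_2<\cdots$ and $V\in\mathscr B(E,D)$ with $VTUd_{n_j}=d_j$. Composing $U$ with the isometry $d_j\mapsto d_{n_j}$ of $D$ shows that (c) fails.

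(d)⇒(a). Suppose that $T$ is bounded below on a closed subspace $Z$. By (d), $Z$ contains no normalized flat sequence, so $\|\cdot\|$ and $\|\cdot\|_\infty$ are equivalent on $Z$. By (3), both are equivalent on $Z$ to $\|\cdot\|_{2r}$. Thus $Z$ is isomorphic to closed subspaces of both $c_0$ and the reflexive space $\ell_{2r}$. By (T2), it is finite-dimensional.

Now let $E=S_p$. Weak compactness implies (c), because $c_0$ is not reflexive.

Conversely, assume (d), and let $(x_n)$ lie in the unit ball of $E$. By (3), after passing to a subsequence, $(x_n)$ converges weakly in $\ell_{2r}$ to some $z$. For $\delta>0$, put

$$
\Omega_\delta=\{x\in E:\|x\|\le1,\ \|x-z\|_\infty\le\delta\}.
$$

By Mazur's theorem in $\ell_{2r}$, each $\Omega_\delta$ meets the convex hull of every subsequence of $(x_n)$. By (d), applied to differences of elements of $\Omega_\delta$, the diameter of $T(\Omega_\delta)$ tends to $0$ as $\delta\to0$. The nested sets $\overline{T(\Omega_\delta)}$ therefore shrink to a point $y\in E$, and $y$ lies in the closed convex hull of every subsequence of $(Tx_n)$. This forces $Tx_n\to y$ weakly. By the Eberlein–Šmulian theorem, $T$ is weakly compact. $\square$

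**Corollary 4.** *There is $R\in\mathscr S(E)$ with $\|Re_k\|=1$ for all $k$.*

*Proof.* The vectors $n^{-1/r}\sum_{k=n}^{2n-1}e_k$ form a normalized flat sequence. Lemma 2(a) thus gives $U\in\mathscr B(D,E)$ with $\|Ud_k\|=1$ for all $k$.

The inclusion $\iota\colon E\to D$ is bounded and sends flat sequences to norm-null sequences. This is clear for $D=c_0$. For $D=\ell_p$, fix $1<q<p$ and combine (3) with $\|x\|_p^p\le\|x\|_\infty^{p-q}\|x\|_q^q$. Hence $R=U\iota$ satisfies Proposition 3(d), and $Re_k=Ud_k$. $\square$

## 5. Proof of (i), (iii) and (iv)

For $N\subseteq\mathbb N$, let $Q_N$ be the coordinate projection onto $\bigcup_{n\in N}J_n$. For each free ultrafilter $\mathcal U$ on $\mathbb N$, define

$$
\begin{aligned}
\mathscr I_{\mathcal U}&=\overline{\operatorname{span}}\,\{AQ_NT: A\in\mathscr S(E),\ T\in\mathscr B(E),\ N\notin\mathcal U\},\\
\mathscr L_{\mathcal U}&=\overline{\operatorname{span}}\,\{AQ_NT: A\in\mathscr B(E),\ T\in\mathscr B(E),\ N\notin\mathcal U\}.
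\end{aligned}
$$

These are closed ideals, and $\mathscr I_{\mathcal U}\subseteq\mathscr S(E)$.

**Step 1: $\mathscr I_{\mathcal U}\ne\mathscr S(E)$ and $\mathscr L_{\mathcal U}\ne\mathscr B(E)$.** We show that the operator $R$ of Corollary 4 is not in $\mathscr I_{\mathcal U}$. Consider any finite sum

$$
W=\sum_{j=1}^mA_jQ_{N_j}T_j,\qquad A_j\in\mathscr S(E),\quad T_j\in\mathscr B(E),\quad N_j\notin\mathcal U.
$$

The set $M=\mathbb N\setminus(N_1\cup\dots\cup N_m)$ belongs to $\mathcal U$, so it is infinite. Choose $k_n\in J_n$ for $T_1,\dots,T_m$ as in Lemma 1. For $n\in M$,

$$
\|Q_{N_j}T_je_{k_n}\|_\infty\le\|(I-P_{J_n})T_je_{k_n}\|_\infty.
$$

Hence each sequence $(Q_{N_j}T_je_{k_n})_{n\in M}$ is flat. Applying Proposition 3(d) to each $A_j$ gives $\|We_{k_n}\|\to0$ along $M$. Since $\|Re_{k_n}\|=1$, we obtain $\|R-W\|\ge1$.

Thus $R\notin\mathscr I_{\mathcal U}$. As $R\mathscr L_{\mathcal U}\subseteq\mathscr I_{\mathcal U}$, it also follows that $I\notin\mathscr L_{\mathcal U}$.

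**Step 2: different ultrafilters give different ideals.** Let $\mathcal U\ne\mathcal V$, and choose $N\in\mathcal V\setminus\mathcal U$. Then $N\notin\mathcal U$ and $\mathbb N\setminus N\notin\mathcal V$. The identity $A=AQ_N+AQ_{\mathbb N\setminus N}$ gives

$$
\mathscr I_{\mathcal U}+\mathscr I_{\mathcal V}=\mathscr S(E),\qquad\mathscr L_{\mathcal U}+\mathscr L_{\mathcal V}=\mathscr B(E).\tag{6}
$$

By Step 1, neither of $\mathscr I_{\mathcal U},\mathscr I_{\mathcal V}$ contains the other, and the same holds for $\mathscr L_{\mathcal U},\mathscr L_{\mathcal V}$. By (T3), each family consists of $2^{\mathfrak c}$ pairwise incomparable ideals.

**Step 3: conclusion.** By incomparability, each $\mathscr I_{\mathcal U}$ is non-zero. It therefore contains the finite-rank operators, whose closure is $\mathscr K(E)$ because $E$ has a basis. The inclusion is strict, again by incomparability. This proves (i).

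Each $\mathscr L_{\mathcal U}$ contains a projection $Q_N$ of infinite rank, since either the even or the odd numbers form a set outside $\mathcal U$. This projection is not strictly singular, so Proposition 3 gives $U_0\in\mathscr B(D,E)$ and $V_0\in\mathscr B(E,D)$ with $V_0Q_NU_0=I_D$. Every $UV\in\mathscr G_D(E)$ then satisfies

$$
UV=(UV_0)\,Q_N\,(U_0V)\in\mathscr L_{\mathcal U}.
$$

So $\overline{\mathscr G_D(E)}\subseteq\mathscr L_{\mathcal U}$ for all $\mathcal U$, and incomparability makes the inclusion strict. This proves (iii).

Since $\mathscr B(E)$ is unital, each proper ideal $\mathscr L_{\mathcal U}$ lies in a maximal ideal. By (6), no maximal ideal contains two of them. Hence there are at least $2^{\mathfrak c}$ maximal ideals. There are no more, because $E$ is separable and so $|\mathscr B(E)|=\mathfrak c$. This proves (iv) and completes the proof of the Theorem. $\square$

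**Remark.** The proof in [8] also yields order embeddings of the power set of $\mathbb R$ into the lattice of closed ideals. These follow here too. If $M\in\mathcal U$, then $RQ_{\mathbb N\setminus M}\in\mathscr I_{\mathcal U}$, so Step 1 gives $RQ_M\notin\mathscr I_{\mathcal U}$ and $Q_M\notin\mathscr L_{\mathcal U}$.

Take an almost disjoint family $\mathcal A$ of $\mathfrak c$ infinite subsets of $\mathbb N$. A free ultrafilter containing $M\in\mathcal A$ contains no other member of $\mathcal A$. Hence, for $\mathcal N\subseteq\mathcal A$, the closed ideal generated by $\{Q_N:N\in\mathcal N\}$ contains $Q_M$ if and only if $M\in\mathcal N$. The same holds with $RQ_N$ and $RQ_M$ in place of $Q_N$ and $Q_M$.
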